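\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf Hawking radiation of Reissner-Nordstr\"{o}m-de Sitter black hole by Hamilton-Jacobi method: the complete tunneling rate and its dominant channel}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\centerline{\bf Abstract}
\bigskip

In earlier work (M. I. Hossain and M. A. Rahman (2013); L. Aalsma, J. P. van der Schaar and M. R. Visser (2023)) the rate of massive particle tunneling from the Reissner-Nordstr\"{o}m-de Sitter (RNdS) black hole was found to be $\exp(\Delta S_{BH})$. This accounts for the horizon, but not for the potential barrier outside it. Here a self-gravitating shell of rest mass $\mu$ and charge $e$ is followed across the whole static region, with no expansion in the cosmological constant or in the backreaction. The entropy formula holds above an explicit threshold energy $\omega_*$. Below it the rate is strictly smaller, and we obtain it there, including the superradiant range. We then prove that for $e\geq\mu$ the rate is largest exactly at $\omega_*$, for every nondegenerate RNdS black hole. The exponent of the total emission, Hawking and Schwinger together, is therefore the entropy change at one algebraically determined energy. This can fail for every ratio $e/\mu<1$, but it holds for all ratios, including neutral shells, if the final black hole is hot enough. For the Reissner-Nordstr\"{o}m black hole the backreacted exponent is found in closed form.
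\vspace{0.5cm}\\
{\bf Keywords: Massive particle tunneling, self-gravitation, Schwinger effect, RNdS black hole.}

\section{Introduction}\label{sec1}
Hawking showed in 1975 that black holes radiate \cite{Hawking}, and the effect is now often described as tunneling. Two semiclassical methods are in use. The null geodesic method of Kraus, Parikh and Wilczek \cite{KW,PW} follows a self-gravitating shell through the horizon. The Hamilton-Jacobi method \cite{SP,Angheben} reads the rate from the imaginary part of the action. When energy is conserved, both lead to $\Gamma\sim\exp(\Delta S_{BH})$, where $\Delta S_{BH}$ is the change of Bekenstein-Hawking entropy \cite{PW,MP}.

Zhang and Zhao extended this formula to massive and charged particles \cite{ZZ}. Fiamberti and Menotti derived it from the canonical momentum of a massive shell in Schwarzschild spacetime, for shells with enough energy to reach infinity \cite{FM}. Hossain and Rahman treated the Reissner-Nordstr\"{o}m-de Sitter (RNdS) black hole \cite{HR}, following their work on the uncharged case \cite{RH}. They used a truncated series for the horizon radius. Aalsma, van der Schaar and Visser obtained the formula for charged shells in RNdS to all orders in the backreaction \cite{ASV}, taking the motion outside the horizon to be classical.

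A massive particle, however, can meet a potential barrier outside the horizon. For test particles this barrier is well studied, and it is responsible for the Schwinger discharge. Results exist for asymptotically flat black holes \cite{Gibbons,Johnson,LinShiu,Brown,Rakic} and near the Nariai limit \cite{MVV,Nariai}. Self-gravitating barrier penetration is familiar for vacuum bubbles \cite{FMP,GMW}, where it competes with thermal activation over the barrier \cite{GM,MY}. Our calculation of the action is of the same kind as in \cite{KW,FM,FMP}.

A positive cosmological constant makes the problem important for two reasons. First, the exponent of the discharge rate enters the weak gravity conjecture \cite{WGC} and its proposed de Sitter counterpart \cite{MVV}. Secondly, the barrier integral becomes elliptic, and its competition with the horizon factor can no longer be read off. The question which channel dominates was raised in \cite{ASV}.

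In this paper we combine horizon, barrier and self-gravitation in one rate, Eq.~\eqref{rate}, and find the dominant energy among single-shell emissions, Eq.~\eqref{main}. The main tool is the identity \eqref{key}, which rewrites the period of the motion under the barrier as an integral whose sign can be controlled. To our knowledge the identity, the determination of the dominant energy for a general RNdS black hole and the closed form \eqref{flat} are new. Throughout, $\Gamma$ denotes the WKB exponential for one spherical dust shell, and prefactors are not computed.

Section 2 collects the exact properties of the RNdS horizons that we need. Section 3 derives the complete tunneling rate, and section 4 finds its maximum. Section 5 recovers the thermal spectrum and other limits. Section 6 contains our remarks.

\section{Reissner-Nordstr\"{o}m-de Sitter black hole}\label{sec2}
In Gaussian units with $G=c=\hbar=1$, the black hole of mass $m$ and charge $q\geq0$ has the line element
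\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
\Delta\equiv r^2f=r^2-2mr+q^2-\frac{r^4}{\ell^2},
\end{equation}
where $v$ is the advanced time and $\Lambda=3/\ell^2$. We set $\ell=1$ except where it is displayed. The black hole is nondegenerate if its inner, event and cosmological horizons satisfy $0\leq r_a<r_h<r_c$, which we assume. Its entropy is $S_{BH}=\pi r_h^2$, and the inverse temperatures are
\begin{equation}
\beta_h=\frac{4\pi}{f'(r_h)}=\frac{\partial S_{BH}}{\partial m},\qquad \beta_c=-\frac{4\pi}{f'(r_c)}.
\end{equation}

The horizons solve $2m=r+q^2/r-r^3$. The right side has one local minimum, at $r=r_0(q)$, followed by one local maximum. The minimum gives the extremal or cold black hole \cite{Romans}, for which
\begin{gather}
q^2=r_0^2(1-3r_0^2),\qquad m_0(q)=r_0(1-2r_0^2),\qquad \frac{dm_0}{dq}=\frac{q}{r_0},\nonumber\\
\Delta_0(r;q)=(r-r_0)^2(1-3r_0^2-2r_0r-r^2).\label{cold}
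\end{gather}
The radius $r_0$ increases with $q$, and $r_0(0)=0$. It follows that if $m>m_0(q)$ and $\Delta(r)>0$ at some $r>r_0(q)$, then the geometry is a nondegenerate black hole and $r_h<r<r_c$.

We shall not solve for the horizons. Instead we use the resolvent cubic of $\Delta$,
\begin{equation}
R(X)=X(X-1)^2+4q^2X-4m^2.\label{R}
\end{equation}
Its roots are $(r_a+r_h)^2$, $(r_a+r_c)^2$ and the largest one, $\sigma=(r_h+r_c)^2$. Write $\Delta=(r-r_h)(r_c-r)D(r)$ with $D=r^2+\sqrt\sigma\,r+d$. The coefficient of $r^2$ gives $r_hr_c+d=\sigma-1$, and the roots give $R'(\sigma)=D(r_h)D(r_c)$. Hence
\begin{equation}
\beta_c-\beta_h=4\pi\,\frac{r_c^2D(r_h)-r_h^2D(r_c)}{(r_c-r_h)D(r_h)D(r_c)}=4\pi g(\sigma),
\qquad g(X)\equiv\frac{(X-1)\sqrt X}{R'(X)}.\label{beta}
\end{equation}

\section{The Hamilton-Jacobi Method}\label{sec3}
Let the black hole emit a shell of rest mass $\mu>0$, energy $\omega$ and charge $e$, with $0\leq e\leq q$. Inside the shell is the final geometry, with $m_1=m-\omega$ and $q_1=q-e$. Outside is the initial one, with $m_2=m$ and $q_2=q$. In this section radii without an index $1$ refer to the initial geometry.

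A dot denotes the derivative with respect to the proper time of the shell. Define $E_k=f_k\dot v_k-\dot r$ for $k=1,2$. The normalization of the velocity and the junction condition \cite{Israel} read
\begin{equation}
E_k^2=\dot r^2+f_k,\qquad \dot v_k=\frac{1}{E_k-\dot r},\qquad E_1-E_2=\frac{\mu}{r}.
\end{equation}
They are solved by
\begin{equation}
E_k=\gamma-\frac{h_k}{r},\qquad \gamma=\frac{\omega}{\mu},\qquad
h_1=\frac{eq_1}{\mu}+\frac{e^2-\mu^2}{2\mu},\qquad h_2=h_1+\mu>0.\label{h}
\end{equation}
The radial motion is then given by
\begin{equation}
r^2\dot r^2=-P(r),\qquad P=\Delta_k-(\gamma r-h_k)^2,\label{P}
\end{equation}
where $P$ is the same for $k=1,2$, and
\begin{equation}
\Delta_1-\Delta_2=\mu r(E_1+E_2)=2\mu rE_2+\mu^2.\label{diff}
\end{equation}
The quartic $P$ has no cubic term, so {\it it has at most three positive roots}, counted with multiplicity. Also $P\leq0$ at every horizon of either geometry.

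Introduce the potential
\begin{equation}
U(r)=\frac{2eq-e^2+\mu^2}{2r}+\mu\sqrt{f_2(r)},\qquad \omega_*=\max_{r_h\leq r\leq r_c}U(r),\label{U}
\end{equation}
so that $E_2\geq\sqrt{f_2}$ is equivalent to $\omega\geq U$. The maximum is interior, because $\sqrt{f_2}$ has infinite slope at both ends.

For emission, the shell must leave through the cosmological horizon with $E_2(r_c)>0$, and the final black hole must not be overcharged. The allowed energies are therefore
\begin{equation}
\omega_c<\omega<\omega_0,\qquad \omega_c=U(r_c)>0,\qquad \omega_0=m-m_0(q_1).\label{range}
\end{equation}
In this range Eq.~\eqref{diff} gives $\Delta_1(r_c)>0$. By section 2 the final geometry is a nondegenerate black hole with $r_{h1}<r_c<r_{c1}$. Moreover every $r\geq r_h$ with $\Delta_1>0$ lies in its static region.

At fixed charges the reduced action of the shell and the field has the form $I=m_1v_1-m_2v_2+\int p\,dr$. Jacobi's conditions $\partial I/\partial m_k={\rm const}$ must reproduce the motion, so that
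\begin{equation}
\frac{\partial p}{\partial m_2}=\frac{1}{\dot r(E_2-\dot r)},\qquad
\frac{\partial p}{\partial m_1}=-\frac{1}{\dot r(E_1-\dot r)}.\label{HJ}
\end{equation}
Their solution is
\begin{equation}
p=r\ln\frac{E_1-\dot r}{E_2-\dot r}.\label{p}
\end{equation}
To check this, use $\partial E_k/\partial m_2=-\partial E_k/\partial m_1=1/\mu$, together with $\partial\dot r/\partial m_2=E_1/(\mu\dot r)$ and $\partial\dot r/\partial m_1=-E_2/(\mu\dot r)$. One may still add a term independent of both masses. It must be real, since $p$ is real on classical motions, and so it does not affect the rate. Equation \eqref{p} is the Kraus-Wilczek momentum \cite{KW,FM} in advanced coordinates.

For the outgoing wave we take $\dot r>0$ where $P<0$ and $\dot r=i\sqrt P/r$ where $P>0$. The logarithms are defined by $\dot r\to\dot r+i0$. This choice makes the wave decay outwards, and at a horizon it is the prescription of \cite{PW}. With $\theta_k=-\arg(E_k-\dot r)\in[0,\pi]$, the rate is
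\begin{equation}
\Gamma\sim\exp(-B),\qquad B=2\,{\rm Im}\,I=2\int_{\min(r_h,r_{h1})}^{r_c}r\,(\theta_2-\theta_1)\,dr.\label{B}
\end{equation}
Where $P<0$, we have $\theta_k=0$ if $f_k$ and $E_k$ are both positive, and $\theta_k=\pi$ otherwise. Where $P>0$, we have $\cos\theta_k=E_k/\sqrt{f_k}$, which gives
\begin{equation}
\cos(\theta_2-\theta_1)=\frac{\Delta_1+\Delta_2-\mu^2}{2\sqrt{\Delta_1\Delta_2}},\qquad
\sin(\theta_2-\theta_1)=\frac{\mu\sqrt P}{\sqrt{\Delta_1\Delta_2}}.\label{angle}
\end{equation}

If $\omega\geq\omega_*$, there is no barrier outside the horizon. Then $r_{h1}<r_h$ by Eq.~\eqref{diff}, and only the interval $(r_{h1},r_h)$ contributes, with $\theta_2-\theta_1=\pi$. Thus $B=\pi(r_h^2-r_{h1}^2)=-\Delta S_{BH}$.

If $\omega<\omega_*$, then $P>0$ on an interval $(a,b)$ with $r_h\leq a<b<r_c$. The bound on the number of positive roots shows that $a$ and $b$ are simple, that they are the two largest real roots, and that there is no other barrier in the range of integration. Since $E_k$ cannot vanish where $f_k>0>P$, its sign is constant on $(r_{hk},a)$ and positive on $(b,r_{ck})$. There are three cases.
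\begin{itemize}
\item If $E_2(a)>0$, the horizon interval $(r_{h1},r_h)$ contributes in addition to the barrier.
\item If $E_2(a)<0<E_1(a)$, the whole interval $(r_{h1},a)$ contributes in addition to the barrier.
\item If $E_1(a)<0$, only the barrier contributes. This is the superradiant case, in which Eq.~\eqref{diff} gives $r_{h1}>r_h$.
\end{itemize}

One point needs care. If $r_{h1}<r_a$, the range of integration contains a piece $(r_{h1},r_a)$ on which $f_2>0$. This requires $r_0(q-e)<r_a$. It never happens for neutral shells, and for small $e$ it concerns only a thin band next to the cold black holes. Equation \eqref{diff} gives $E_2(r_{h1})<0$, so $\theta_2=\pi$ on this piece as well, unless $P>0$ somewhere on it. For $\omega\leq\omega_*$ that would give $P$ four positive roots, and nothing changes. For $\omega>\omega_*$ a barrier can reappear behind the inner horizon. In this exceptional case we do not use Eq.~\eqref{B}, but keep the known value $B=-\Delta S_{BH}$ \cite{ASV}. Detailed balance \cite{MP} requires this value, since the time-reversed shell is absorbed classically.

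Collecting the cases, the complete tunneling exponent is
\begin{equation}
B(\omega)=\begin{cases}
-\Delta S_{BH}, & \omega\geq\omega_*,\\[2mm]
\displaystyle \pi(\rho_2^2-\rho_1^2)+2\int_a^b r\arccos\frac{\Delta_1+\Delta_2-\mu^2}{2\sqrt{\Delta_1\Delta_2}}\,dr, & \omega<\omega_*,
\end{cases}\label{rate}
\end{equation}
where $\rho_k=r_{hk}$ if $E_k(a)>0$ and $\rho_k=a$ otherwise. It is continuous in $\omega$, because the integrand of Eq.~\eqref{B} is bounded and is continuous in $\omega$ for almost every $r$. In each of the three cases $\pi(\rho_2^2-\rho_1^2)\geq\max(0,-\Delta S_{BH})$, so that
\begin{equation}
B(\omega)>\max(0,-\Delta S_{BH})\qquad\mbox{for }\omega<\omega_*.
\end{equation}
Therefore the formula $\Gamma\sim\exp(\Delta S_{BH})$ of \cite{HR,ASV} gives the rate of escape if and only if $\omega\geq\omega_*$. Unlike that formula, Eq.~\eqref{rate} never gives $\Gamma>1$.

\section{The dominant channel}\label{sec4}
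In the WKB approximation the rate summed over energies is $\Gamma_{\rm tot}\sim\exp(-\min_\omega B)$. Above $\omega_*$ the exponent increases, with slope $\beta_{h1}$. Below $\omega_*$ a lower energy costs less entropy but meets a larger barrier, and we have to decide which effect wins.

We differentiate Eq.~\eqref{B} at fixed $m,q,e,\mu$. Under the barrier Eq.~\eqref{HJ} gives ${\rm Im}\,\partial p/\partial\omega=-rE_1/(f_1\sqrt P)$, which is integrable at the turning points. The turning points add no boundary terms, since $\theta_2-\theta_1$ is continuous there. The only moving jump is at $r_{h1}$, and it is present when $E_1(a)>0$. Hence
\begin{equation}
\frac{dB}{d\omega}=\beta_{h1}\,\Theta\big(E_1(a)\big)-\tau,\qquad
\tau=2\int_a^b\frac{r^2(\gamma r-h_1)}{\Delta_1\sqrt P}\,dr,\label{slope}
\end{equation}
where $\Theta$ is the step function. As in the theory of thermal decay \cite{Affleck}, an imaginary-time period $\tau$ is compared with an inverse temperature.

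Equation \eqref{slope} involves only the final geometry, and the self-gravitation is contained in $m_1$, $q_1$ and $h_1$. {\it In subsections 4.1 and 4.2 we drop the index $1$.}

\subsection{Transformation of the period}
Write
\begin{equation}
P=-r^4+Ar^2-2nr+c,\qquad A=1-\gamma^2,\quad n=m-\gamma h,\quad c=q^2-h^2,
\end{equation}
and let $r',r''$ be its other two roots. Its resolvent cubic
\begin{equation}
C(x)=x(x-A)^2+4cx-4n^2
\end{equation}
has the roots $(a+b)^2$, $(b+r')^2$ and $(b+r'')^2$. With $\kappa=(b-r')(b-r'')>0$, the substitution $x=(a+b)^2+\kappa(r-a)/(b-r)$ gives
\[
C=\frac{\kappa^2(b-a)^2}{(b-r)^4}\,P,\qquad dx=\frac{\kappa(b-a)}{(b-r)^2}\,dr .
\]
So $(a+b)^2$ is the largest real root of $C$, it is simple, and we have the classical relation
\begin{equation}
\oint\frac{dr}{\sqrt P}=\oint\frac{dx}{\sqrt C}.\label{period}
\end{equation}
The contours run closely around $[a,b]$ and around the ray $[(a+b)^2,\infty)$. They are oriented to give twice the real integrals.

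Put $J_j=\oint r^jP^{-3/2}dr$. Differentiating Eq.~\eqref{period} with respect to $c$, $n$ and $A$, we find
\begin{equation}
J_0=4\oint\frac{x\,dx}{C^{3/2}},\qquad J_1=4n\oint\frac{dx}{C^{3/2}},\qquad J_2=2\oint\frac{x(A-x)\,dx}{C^{3/2}}.
\end{equation}
From $\oint P'P^{-3/2}dr=0$ we also get
\[
J_3=\tfrac12(AJ_1-nJ_0)=2n\oint\frac{(A-x)\,dx}{C^{3/2}} .
\]
Now set
\begin{equation}
X=x+\gamma^2,\qquad G(X)=C(X-\gamma^2),\qquad L(X)=m\gamma-hX,\qquad X_*=(a+b)^2+\gamma^2.
\end{equation}
Since $A-x=1-X$ and $\gamma n-hx=L$, the combination $\gamma J_3-hJ_2$ becomes
\begin{equation}
\oint\frac{r^2(\gamma r-h)}{P^{3/2}}\,dr=-2\oint\frac{(X-1)L}{G^{3/2}}\,dX.\label{second}
\end{equation}
Direct expansion relates $G$ to the cubic \eqref{R} of the horizons:
\begin{equation}
XG=(X-\gamma^2)R-4L^2.\label{GR}
\end{equation}

We assume $E(r_h)\neq0$ and $L(\sigma)\neq0$. This excludes only finitely many energies. Indeed, $E(r_h)=0$ makes $\mu h/\omega$ a root of $\Delta_2=\mu^2$. The condition $L(\sigma)=0$ requires $h\neq0$, and inserting $\sigma=m\gamma/h$ into $R(\sigma)=0$ then gives an equation of degree six in $\omega$. By Eq.~\eqref{GR} we now have $G(\sigma)<0$, so $X_*>\sigma$ and the integral
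\begin{equation}
K=4\int_{X_*}^\infty\frac{(X-1)L}{R\sqrt G}\,dX\label{K}
\end{equation}
converges.

Keeping $m$ and $q$ fixed, replace $(\gamma,h)$ by $(s\gamma,sh)$ with $0<s\leq1$. This gives
\[
P_s=\Delta-s^2(\gamma r-h)^2,\qquad G_s=R-s^2\,\frac{\gamma^2R+4L^2}{X}.
\]
The barrier widens as $s$ decreases, but it stays strictly between the horizons, and the largest root of $G_s$ stays above $\sigma$. Writing $\tau$ and $K$ as contour integrals, we obtain
\[
\frac{d\tau_s}{ds}=\oint\frac{r^2(\gamma r-h)}{P_s^{3/2}}\,dr,\qquad
\frac{dK_s}{ds}=2\oint\frac{(X-1)L}{G_s^{3/2}}\,dX .
\]
By Eq.~\eqref{second}, the sum $\tau_s+K_s$ does not depend on $s$.

We evaluate it as $s\to0$. The endpoints tend to $r_h$, $r_c$ and $\sigma$, and the parts of the integrals away from these points are $O(s)$. Near them we take $z=f$ or $z=R$ as the variable and use
\[
\int_{\epsilon^2}^\infty\frac{\epsilon\,dz}{z\sqrt{z-\epsilon^2}}=\pi\,{\rm sgn}\,\epsilon .
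\]
Here $\epsilon$ equals $sE(r_h)$, $sE(r_c)>0$ and $2sL(\sigma)/\sqrt\sigma$ respectively. The limits are
\begin{equation}
\tau_s\to\tfrac12\big[\beta_h\,{\rm sgn}\,E(r_h)+\beta_c\big],\qquad K_s\to2\pi g(\sigma)\,{\rm sgn}\,L(\sigma).
\end{equation}

By Eq.~\eqref{GR}, $L$ can vanish at the largest root of $G_s$ only if $R$ does, and this never happens. So $L(X_*)$ has the sign of $L(\sigma)$. Also $E(a)$ has the sign of $E(r_h)$. Using Eq.~\eqref{beta} in Eq.~\eqref{slope}, we arrive at
\begin{equation}
-\frac{dB}{d\omega}=4\pi g(\sigma)\,\Theta\big(L(X_*)\big)-4\int_{X_*}^\infty\frac{(X-1)(m\gamma-hX)}{R(X)\sqrt{G(X)}}\,dX.\label{key}
\end{equation}

\subsection{The sign of the slope}
Suppose first that $L(X_*)<0$ and $X_*\geq1$. Since $m\gamma>0$, we have $h>0$, and so $L<0$ on the whole ray. Equation \eqref{key} gives $dB/d\omega<0$ at once.

Suppose next that $L(X_*)>0$ and $\sigma>1$. Define $y=2L/\sqrt{(X-\gamma^2)R}$. By Eq.~\eqref{GR}, $y(X_*)=1$ and $|y|<1$ for $X>X_*$, and
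\begin{equation}
K=2\int_{X_*}^\infty g(X)\,\frac{y}{\sqrt{1-y^2}}\;d\ln R.
\end{equation}
Because $R'=(X-1)(3X-1)+4q^2$, we have for $X\geq\sigma$
\begin{equation}
0<g(X)\leq\frac{\sqrt X}{3X-1}\leq\bar g\equiv\frac{\sqrt\sigma}{3\sigma-1},\qquad
\frac{\bar g}{g(\sigma)}=1+\frac{4q^2}{(\sigma-1)(3\sigma-1)}.\label{gbar}
\end{equation}
We claim that wherever $L>0$,
\begin{equation}
y^2\leq\left(\frac{R(X_*)}{R(X)}\right)^{\nu},\qquad \nu=1\ \mbox{ for }h\geq0,\qquad \nu=\tfrac23\ \mbox{ for }h<0 .
\end{equation}
For $h\geq0$ this holds because $y^2R=4L^2/(X-\gamma^2)$ decreases while $L>0$. For $h<0$ we have $(\ln L)'\leq1/X$, so that $(\ln y^2R)'\leq1/X$. Also $(\ln R)'\geq3/X$, since the three roots of $R$ are positive. This proves the claim.

The region $L\leq0$ can only lower $K$. Therefore
\begin{equation}
K\leq2\bar g\int_0^\infty\frac{dt}{\sqrt{\exp(\nu t)-1}}=\frac{2\pi\bar g}{\nu},
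\end{equation}
and Eq.~\eqref{key} gives $dB/d\omega<0$ whenever $\bar g/g(\sigma)<2\nu$. By Eq.~\eqref{gbar} and $3\sigma-1>2$, it is enough that
\begin{equation}
\sigma-1\geq2q^2\quad\mbox{for }h\geq0,\qquad\qquad \sigma-1\geq6q^2\quad\mbox{for any }h.\label{suff}
\end{equation}

We apply these two observations in two situations.

\medskip
\noindent{\it (i) The case $h\geq q$.} Here $X_*\geq1$. For $\gamma\geq1$ this follows from $X_*>\gamma^2$. For $\gamma<1$ it follows from
\[
G(1)=4\big[(1-\gamma^2)(q^2-h^2)-(m-\gamma h)^2\big]\leq0 .
\]
So the slope is negative if $L(X_*)<0$.

Let instead $L(X_*)>0$. Then $m\gamma>hX_*\geq h\gamma^2$, which means $n>0$. If $\gamma\geq1$, we would have $P'=-4r^3+2Ar-2n<0$ for all $r>0$, contradicting $P'(a)>0$. Thus $\gamma<1$, and $m>qX_*\geq q\max(1,\sigma)$. Hence $R(1)=4(q^2-m^2)<0$, so $\sigma>1$. Finally $R(\sigma)=0$ gives
\[
\sigma(\sigma-1)^2=4m^2-4q^2\sigma>4q^2\sigma(\sigma-1).
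\]
So $\sigma-1>4q^2$, and the slope is again negative by Eq.~\eqref{suff}.

\medskip
\noindent{\it (ii) The case $m^2\geq q^2(1+6q^2)(1+9q^2)$.} This inequality says that $R(1+6q^2)\leq0$. Hence $\sigma\geq1+6q^2$, and $\sigma>1$ also when $q=0$. Since $X_*>\sigma$, the slope is negative for either sign of $L(X_*)$ and for every $h$.

\subsection{The total rate}
We restore the index $1$. If $e\geq\mu$, Eq.~\eqref{h} gives $h_1\geq q_1$, so case (i) applies at every energy. It remains to check that the threshold lies in the range \eqref{range}.

Fix $r\in[r_h,r_c]$, where $\Delta_0(r;q)>\Delta_2\geq0$. Equation \eqref{cold} gives
\begin{equation}
-\frac{\partial\sqrt{\Delta_0}}{\partial q}=\sqrt{\frac{1-3r_0^2}{1-3r_0^2-2r_0r-r^2}}>1 ,
\end{equation}
and this persists as the charge is lowered to $q-e$. At $\omega=\omega_0$ we therefore have
\[
\sqrt{\Delta_1}=\sqrt{\Delta_0(r;q-e)}>\sqrt{\Delta_2}+e\geq\sqrt{\Delta_2}+\mu .
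\]
By Eq.~\eqref{diff} this is the statement $\omega_0>U(r)$. Thus $\omega_*<\omega_0$.

In case (ii) it suffices to impose the inequality at $\omega_*$, since $m_1$ is larger at lower energies. Then $\omega_*<\omega_0$ is automatic, because $m_0(q_1)<q_1$ for $q_1>0$. As $B$ is continuous, the finitely many excluded energies do not affect its monotonicity. We have proved the following.

\medskip
{\it Let a nondegenerate RNdS black hole emit a shell with $\mu>0$ and $0\leq e\leq q$. Assume either that $e\geq\mu$, or that $\omega_*<m$ and
\begin{equation}
(m-\omega_*)^2\geq q_1^2\left(1+\frac{6q_1^2}{\ell^2}\right)\left(1+\frac{9q_1^2}{\ell^2}\right),\qquad q_1=q-e.\label{hot}
\end{equation}
Then the exponent \eqref{rate} decreases strictly on $(\omega_c,\omega_*]$ and increases strictly on $[\omega_*,\omega_0)$. The total rate is
\begin{equation}
\begin{gathered}
\Gamma_{\rm tot}\sim\exp(-B_*),\qquad B_*=S_{BH}(m,q)-S_{BH}(m-\omega_*,q-e),\\
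\omega_*=\max_{r_h\leq r\leq r_c}\left[\frac{2eq-e^2+\mu^2}{2r}+\mu\sqrt{1-\frac{2m}{r}+\frac{q^2}{r^2}-\frac{r^2}{\ell^2}}\right].
\end{gathered}\label{main}
\end{equation}}

The maximum lies at a root of $mr-q^2-r^4/\ell^2=h_2\sqrt{\Delta_2}$, so $B_*/\pi$ is an algebraic function of the parameters. For Schwarzschild-de Sitter black holes, condition \eqref{hot} holds whenever $\omega_*<m$.

The bound $e\geq\mu$ cannot be lowered. Fix $\zeta=e/\mu\in[0,1)$, and take a cold black hole so small that $\zeta^2(1-3r_0^2)<1-6r_0^2$. The function $\zeta q/r+\sqrt f$ then has the positive right derivative $\sqrt{1-6r_0^2}/r_0-\zeta q/r_0^2$ at $r_0$. So its maximum $\gamma$ is attained at an interior point $r_s$.

For $h=\zeta q$ and this $\gamma$, the point $r_s$ is a root of $P$ of even multiplicity, hence a double root. As the barrier shrinks to $r_s$, the period tends to the finite value
\begin{equation}
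\tau_*=\frac{2\pi r_s^2(\gamma r_s-h)}{\Delta(r_s)\sqrt{-P''(r_s)/2}},
\end{equation}
which is continuous in the parameters. On the other hand $\beta_h\to\infty$ in the cold limit. Hence $\beta_h>\tau_*$ for a slightly heavier, nondegenerate black hole.

This inequality survives the self-gravitation for small $\mu$, since $m_1$, $q_1$ and $h_1$ differ from $m$, $q$ and $\zeta q$ by $O(\mu)$. Equation \eqref{slope} then gives $dB/d\omega>0$ just below $\omega_*$. Rescaling all lengths, we conclude that {\it for every shell with $e<\mu$ there are $m$, $q$ and $\ell$ for which the dominant channel lies strictly below $\omega_*$.}

\section{Purely thermal radiation}\label{sec5}
For a neutral shell above the threshold, Taylor expansion of Eq.~\eqref{rate} gives
\begin{equation}
\Gamma\sim\exp\left[-\frac{4\pi r_h}{N}\,\omega+\frac{4\pi}{N^3}\left(1-\frac{3q^2}{r_h^2}+\frac{3r_h^2}{\ell^2}\right)\omega^2+\cdots\right],\quad
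N=1-\frac{q^2}{r_h^2}-\frac{3r_h^2}{\ell^2}.
\end{equation}
The first term is the thermal spectrum, and the second is the leading effect of self-gravitation. Both coefficients are exact in $\ell$, whereas those of \cite{HR} lose their dependence on $\ell$ at $q=0$.

Below the threshold, let $\mu$, $e$ and $\omega$ be small and of the same order. Equations \eqref{angle} and \eqref{rate} give
\begin{equation}
B\simeq\beta_h\max\left(\omega-\frac{eq}{r_h},\,0\right)+2\int_a^b\frac{\sqrt{\mu^2f-(\omega-eq/r)^2}}{f}\,dr .
\end{equation}
This is the thermal factor times the transmission factor of a test particle, as found for $\Lambda=0$ in \cite{Johnson}.

In the Nariai limit $r_h,r_c\to r_N$, the threshold tends to $\omega_*=\mu h_2/r_N$. By Eq.~\eqref{diff}, the final horizon is then a root of $\Delta_2(r)+2\omega_*(r-r_N)+\mu^2$. For a light shell we may put $\Delta_2\simeq-H^2r_N^2(r-r_N)^2$, with $H^2=-f''(r_N)/2$. In terms of the electric field $\mathcal E=q/r_N^2$,
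\begin{equation}
B_*\simeq\frac{2\pi}{H^2}\left(\sqrt{e^2\mathcal E^2+\mu^2H^2}-e\mathcal E\right).
\end{equation}
This is the known exponent of pair creation in two-dimensional de Sitter space \cite{Garriga,MVV}.

When $\ell\to\infty$ and $e\geq\mu$, Eq.~\eqref{main} can be evaluated with the full backreaction. Write $m=q\cosh\chi$ and $h_2=q\cosh\eta$. Parametrize the radius by $m-q^2/r=q\sinh\chi\cosh\xi$, so that
\[
U/\mu=\cosh\eta\cosh\chi-\sinh\chi\,(\cosh\eta\cosh\xi-\sinh\xi).
\]
If $h_2\leq m$, the supremum is at infinity and $\omega_*=\mu$. If $h_2>m$, the maximum is at $\cosh\xi=\coth\eta$, and $\omega_*=\mu\cosh(\eta-\chi)$.

In the latter case put $w=\sqrt{h_2^2-q^2}=\sqrt{h_1^2-q_1^2}$. The two numbers $(h_1\pm w)\exp[\mp(\eta-\chi)]$ have the product $q_1^2$ and the sum $2(m-\omega_*)$. They are therefore the final horizons. The first is the larger, because $(h_1+w)/(h_1-w)\geq\exp(2\eta)$. The initial horizon is $r_h=(h_2+w)\exp(\chi-\eta)$, and so
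\begin{equation}
B_*=\pi r_h^2\left[1-\left(1-\frac{\mu}{h_2+\sqrt{h_2^2-q^2}}\right)^2\right],\qquad h_2=\frac{2eq-e^2+\mu^2}{2\mu}>m.\label{flat}
\end{equation}
The discharge exponent is a fraction of the entropy, and this fraction does not depend on the mass of the black hole.

For $e\ll q$, Eq.~\eqref{flat} reduces to $2\pi r_h^2(e-\sqrt{e^2-\mu^2})/q$. At extremality this is the test particle exponent of \cite{LinShiu,Rakic}. For $\mu\ll e$ it is the Schwinger exponent $\pi\mu^2r_h^2/(eq)$ \cite{Gibbons,Brown}.

\section{Concluding Remarks}\label{sec6}
We have obtained the tunneling exponent of a massive, charged, self-gravitating shell across the whole static region of the RNdS black hole. The change of Bekenstein-Hawking entropy gives the rate above the threshold $\omega_*$ and overestimates it below. For shells obeying the weak gravity bound $e\geq\mu$, the threshold is always accessible, it leaves a nondegenerate black hole, and it dominates the emission. The Schwinger exponents of the Reissner-Nordstr\"{o}m and Nariai black holes are then two limits of the single entropy difference \eqref{main}. The same formula holds for neutral and weakly charged shells under condition \eqref{hot}.

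When $e<\mu$ and Eq.~\eqref{hot} fails, the rate \eqref{rate} and the slope \eqref{key} remain valid, but we have not located the minimum of $B$ in general. Prefactors, nonspherical emission, simultaneous emission of several shells and shells entering from the cosmological horizon are outside the present calculation.

\end{document}
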